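\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\given}{\,|\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}{Condition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Finite-sample uncertainty quantification for the horseshoe,\\ and for arbitrary priors, in high-dimensional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frequentist coverage of marginal credible intervals in linear regression with a Gaussian random design and any number of covariates. Suppose that the prior is flat in the error variance and along one specific direction of the coefficient space. We prove that the equal-tailed $1-\alpha$ credible interval then has coverage at least $1-\alpha$, for every sample size $n\ge4$, every true parameter, every error density and every prior distribution on the remaining directions. There is no blow-up factor, remainder term or sparsity assumption. For the unmodified horseshoe with independent covariates, zero coefficients are covered at the nominal level, and an interval overstates its coefficient with probability at most $\alpha/2$. The horseshoe flattened in one direction gives intervals of length of order at most $n^{-1/2}$ even for dense parameters of bounded norm, and of efficient length for sparse ones. Its Bayes factors control the false discovery rate in finite samples. The coverage results rest on a sharp inequality for the Gaussian measure.
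\end{abstract}

\section{Introduction}
Shrinkage priors are often preferred to penalized estimators because the posterior distribution supplies an interval for every coefficient. When there are more covariates than observations, the frequentist guarantees for these intervals are asymptotic and tied to particular priors. Most of them also assume a sparse truth. We show that for Gaussian random designs coverage requires none of this. It follows from two simple properties of the prior, both of which are in the hands of the statistician.

We observe an $n\times p$ matrix $X$ and
\begin{equation}\label{eq:model}
Y=X\theta_0+\e .
\end{equation}
The rows of $X$ are independent $N(0,\Sigma)$ vectors, with $\Sigma$ invertible. The error vector $\e$ is independent of $X$ and has an arbitrary Lebesgue density on $\RR^n$. Posterior distributions are formed with the working likelihood $N(X\theta,\sigma^2I)$. Our leading example is the fully Bayesian \emph{horseshoe prior} \cite{CPS},
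\begin{equation}\label{eq:hs}
\theta_i\given\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_1,\dots,\lambda_p,\tau\ \text{independent } C^+(0,1).
\end{equation}

Van der Pas, Szab\'o and van der Vaart \cite{PSV} analysed the horseshoe credible sets in the normal means model. They found that marginal intervals, after enlargement by a blow-up factor, asymptotically cover most of the very small and very large means. The means in between are shrunk too much to be covered. Banerjee, Castillo and Villers \cite{BCV} recently obtained sharp multiple testing results in the same model, and studied regression by simulation.

For regression there are two main approaches to coverage. The first proves that the posterior finds the true model, which needs a lower bound on the nonzero coefficients \cite{CSV,SL,LL}. The second removes the shrinkage bias in a coordinate of interest, by reparametrizing the prior \cite{HCPH,Yang,CLRT} or by correcting the posterior draws \cite{CFL}. Its guarantees are Bernstein--von Mises theorems under sparsity. Limits of marginal posteriors without sparsity have been described in proportional and low signal regimes \cite{SS,LDM}. We know of no earlier result that gives nominal coverage at a fixed sample size for a general prior on the nuisance coefficients.

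Our main result, Theorem~\ref{thm:reg}, concerns a linear functional $a^T\theta$, for instance a single coefficient.
\begin{quote}
\emph{If the prior is flat in $\sigma^2$ and flat along the direction $\Sigma^{-1}a$, then the equal-tailed $1-\alpha$ credible interval for $a^T\theta$ covers $a^T\theta_0$ with probability at least $1-\alpha$, for all $n\ge4$, all $p$ and all $\theta_0\in\RR^p$.}
\end{quote}
On the other $p-1$ directions the prior is any probability distribution. It may be badly matched to $\theta_0$, and the posterior may be multimodal or inconsistent. The choice of prior affects the length of the interval, but cannot destroy its coverage.

For the unmodified horseshoe and independent covariates we obtain a finite-sample regression counterpart of the findings of \cite{PSV}: zero coefficients are covered, and errors in excess of the nominal level can only be due to over-shrinkage. Flattening the prior in one direction removes these errors as well. The resulting intervals have length of order at most $n^{-1/2}$ whenever the variance of the response is bounded, and they adapt to sparsity.

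The proof has two steps. A flat prior on $\sigma^2$ makes the marginal likelihood a superharmonic function of the response, a property familiar from Stein's work on point estimation \cite{Stein}. As a result, the unnormalized posterior mass on either side of the truth is a supersolution of an Ornstein--Uhlenbeck equation in the covariate. We then prove a sharp inequality for the ratio of such a function to its reflection. This step combines the Gaussian covariance identity of \cite{HS,HP} with the classical ground state representation of a Dirichlet form. A related idea, that learning the noise variance restores identities of the correctly specified model, appears in the physics literature on compressed sensing \cite{KMSSZ}. Enlarging a prior along a least favourable direction is a known device in semiparametric theory \cite{RV,Yang}.

The random Gaussian design is essential to our argument, and we make no claim for fixed designs. We also need to know the direction $\Sigma^{-1}a$, or a subspace of dimension at most $n-3$ that contains it. This is the kind of information used in model-X inference \cite{CFJL,HJ}, where exact tests are obtained by resampling the covariates. What is new here is that the posterior quantiles are valid as they stand.

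Section~\ref{sec:intervals} treats the coverage and length of credible intervals, and Section~\ref{sec:selection} treats model selection. The longer proofs are in the appendices.

\subsection{Notation}
We write $\Pi(\cdot\given Y)$ for a posterior distribution, suppressing the covariates. The symbols $P$ and $\E$ refer to the joint law of the response and the covariates. The Euclidean norm is $\|\cdot\|$, the unit vectors are $e_j$, and $\phi_v$ is the $N(0,vI_n)$ density. The standard normal distribution function and upper quantiles are $\Phi$ and $z_\alpha$. The horseshoe density of $\theta_i$ given $\tau$ is $g_\tau$. For $a\neq0$ we put $\omega_a=(a^T\Sigma^{-1}a)^{1/2}$, and $\omega_j=\omega_{e_j}$.

\section{Credible intervals}\label{sec:intervals}
We first prove coverage for a general prior. We then specialize to the horseshoe, and finally bound the length of its intervals.

\subsection{Definitions}
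Fix $\alpha\in(0,1)$. For a real parameter $\psi$ with a continuous posterior distribution function, the \emph{equal-tailed credible interval} is
$$\hat C=\bigl\{t:\ \alpha/2\le\Pi(\psi\le t\given Y)\le1-\alpha/2\bigr\}.$$
Its length is denoted by $|\hat C|$. In model \eqref{eq:model} the prior on $\sigma^2$ is Lebesgue measure on $(0,\infty)$, independently of $\theta$, unless we say otherwise.

Let $\Pi$ be a probability distribution on $\RR^p$ and $V$ a linear subspace. The prior $\Pi$ \emph{flattened along $V$} is the law of $\theta=\vt+b$, where $\vt\sim\Pi$ and $b$ independently follows Lebesgue measure on $V$. If $V$ is spanned by unit vectors, this amounts to flat priors on the corresponding coordinates.

We write $\hat C_j$ for the interval for $\theta_j$ under the horseshoe \eqref{eq:hs}. We write $\hat C^\flat_a$ for the interval for $a^T\theta$ under the horseshoe flattened along the line spanned by $\Sigma^{-1}a$.

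\subsection{Credible intervals for an arbitrary prior}
Linearity in the nuisance parameter plays no role in the argument, so we start from a partially linear model.

\begin{cond}\label{cond:design}
The data are $(Y,Z,W)$, and $Y=\psi_0Z+r$, where $Z\sim N(0,cI_n)$ for some $c>0$, and $Z$ is independent of $(r,W)$.
\end{cond}

Here $W$ stands for the other covariates. The vector $r$ contains their effect and the noise, and its law is unrestricted.

\begin{cond}\label{cond:prior}
The working model is $Y\sim N(\psi Z+\mu_\eta,vI_n)$, with prior
$$g(\psi\given\eta)\,\nu(v\given\eta)\,d\psi\,dv\,\Lambda(d\eta),$$
where $\Lambda$ is a $\sigma$-finite measure. The objects $\mu,g,\nu,\Lambda$ may depend on the data through $W$ only. The function $v\mapsto\nu(v\given\eta)$ is nondecreasing on $(0,\infty)$ for every $\eta$, and the posterior is almost surely proper.
\end{cond}

For instance, $\mu_\eta$ may be a Gaussian process, a sum of trees or a neural network evaluated at $W$.

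Coverage will be deduced from the next lemma. For $Z\sim N(0,I_n)$ and $0<\rho<1$, let $T_\rho F(z)=\E F(\rho z+\sqrt{1-\rho^2}Z)$. We call a measurable function $F:\RR^n\to[0,\infty]$ \emph{excessive} if $\rho\,T_\rho F\le F$ for every $\rho\in(0,1)$.

\begin{lemma}\label{lem:gauss}
Let $Z\sim N(0,I_n)$, and let $F$ be excessive with $0<F(Z)<\infty$ almost surely. Then
\begin{equation}\label{eq:gauss}
P\bigl(F(Z)\ge kF(-Z)\bigr)\le\frac1{1+k}\qquad\text{for every }k>1.
\end{equation}
Moreover, $\var\log F(Z)\le1$.
\end{lemma}

\begin{proof}
See Section~\ref{sec:gauss}.
\end{proof}

The function $F(z)=\int_0^\infty e^{hz_1-h^2/2}\,dh$ is excessive and has $F(z)/F(-z)=\Phi(z_1)/\Phi(-z_1)$. It gives equality in \eqref{eq:gauss} for every $k$.

\begin{theorem}\label{thm:general}
Assume Conditions~\ref{cond:design} and~\ref{cond:prior}. If every $g(\cdot\given\eta)$ is even and nonincreasing on $(0,\infty)$, then
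\begin{align}
P\bigl(\Pi(\psi\le\psi_0\given Y)\le\alpha/2\bigr)&\le\alpha/2\qquad\text{if }\psi_0\ge0,\label{eq:left}\\
P\bigl(\Pi(\psi\ge\psi_0\given Y)\le\alpha/2\bigr)&\le\alpha/2\qquad\text{if }\psi_0\le0.\label{eq:right}
\end{align}
If $g\equiv1$, then both inequalities hold for every $\psi_0\in\RR$, and hence $P(\psi_0\in\hat C)\ge1-\alpha$.
\end{theorem}

\begin{proof}
Rescale $Z$ and $\psi$ so that $c=1$, and condition on $(r,W)$. Put $m_\eta(y)=\int_0^\infty\phi_v(y)\nu(v\given\eta)\,dv$. Because $\nu$ is nondecreasing, for every $t>0$,
\begin{equation}\label{eq:super}
\E\, m_\eta(y+\sqrt tZ)=\int_t^\infty\phi_v(y)\,\nu(v-t\given\eta)\,dv\le m_\eta(y).
\end{equation}
The unnormalized posterior mass of $\{\psi>\psi_0\}$ is $F(Z)$, where
$$F(z)=\int\!\!\int_0^\infty g(\psi_0+h\given\eta)\,m_\eta(r-\mu_\eta-hz)\,dh\,\Lambda(d\eta).$$
Suppose that $\psi_0\ge0$ or $g\equiv1$. Then $g(\psi_0+h\given\eta)$ is nonincreasing in $h>0$. By \eqref{eq:super} and a change of variables,
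\begin{align*}
\rho\,T_\rho F(z)&\le\rho\int\!\!\int_0^\infty g(\psi_0+h\given\eta)\,m_\eta(r-\mu_\eta-\rho hz)\,dh\,\Lambda(d\eta)\\
&=\int\!\!\int_0^\infty g(\psi_0+h/\rho\given\eta)\,m_\eta(r-\mu_\eta-hz)\,dh\,\Lambda(d\eta)\le F(z).
\end{align*}
Thus $F$ is excessive, and $F(Z)<\infty$ almost surely by propriety. Each $m_\eta$ is either identically zero or everywhere positive, so the same is true of $F$. If $F\equiv0$, then \eqref{eq:left} is trivial, and we may therefore assume $F>0$.

We also have $g(\psi_0-h\given\eta)\ge g(\psi_0+h\given\eta)$ for $h>0$, so the unnormalized mass of $\{\psi\le\psi_0\}$ is at least $F(-Z)$. The event in \eqref{eq:left} therefore implies $F(Z)\ge kF(-Z)$ for $k=(2-\alpha)/\alpha$. By Lemma~\ref{lem:gauss} this has probability at most $\alpha/2$. Replacing $(\psi,Z)$ by $(-\psi,-Z)$ gives \eqref{eq:right}.
\end{proof}

For linear regression the theorem takes the following form.

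\begin{theorem}\label{thm:reg}
In model \eqref{eq:model}, let $a\ne0$ and let $V$ be a subspace of dimension at most $n-3$ that contains $\Sigma^{-1}a$. Let the prior on $\theta$ be an arbitrary probability distribution flattened along $V$. Then the posterior is almost surely proper, and the equal-tailed interval for $a^T\theta$ satisfies
$$\inf_{\theta_0\in\RR^p}P\bigl(a^T\theta_0\in\hat C\bigr)\ge1-\alpha .$$
\end{theorem}

\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

If $\Sigma$ is known, $V$ can be a line. For $a=e_j$ the entries of $\Sigma$ need not be known. It suffices to put flat priors on a set of at most $n-3$ coordinates that includes $j$ and its neighbours in the conditional independence graph of the covariates.

\begin{remark}
An interval of posterior probability $1-\alpha$ can miss the truth only if one of the two posterior tails at the truth is at most $\alpha$. Under the conditions of Theorem~\ref{thm:reg}, every such interval therefore has coverage at least $1-2\alpha$, whatever its centre.
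\end{remark}

\begin{remark}
The condition on the prior of the variance cannot be dropped. In both of the following examples $g\equiv1$, and the coverage can be made arbitrarily small.

First, fix $v$ at the true noise variance $\sigma_0^2$ and take $\mu_\eta=0$. If omitted signals make $r\sim N(0,(\sigma_0^2+B)I)$, then the coverage is $2\Phi\bigl(z_{\alpha/2}\sigma_0/(\sigma_0^2+B)^{1/2}\bigr)-1$.

Second, let $r\sim N(0,\sigma_0^2I)$, give $\mu_\eta$ the prior $N(0,\delta^2I)$, and give $v$ the inverse gamma prior with both parameters equal to $b$. As $b\downarrow0$ the posterior of $v$ collapses at zero, because $\int_0^1dv/v=\infty$. The coverage tends to $2\Phi(z_{\alpha/2}\delta/\sigma_0)-1$.
\end{remark}

\subsection{Credible intervals for the horseshoe}
Theorem~\ref{thm:reg} shows that $\hat C_a^\flat$ has coverage at least $1-\alpha$ for $n\ge4$. The same cannot be expected of $\hat C_j$, which misses intermediate values already in the normal means model \cite{PSV}. The next theorem states what survives without flattening.

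Suppose that the $j$th covariate is independent of the others. The horseshoe posterior flattened along $e_j$ is then the ordinary horseshoe posterior reweighted by $1/g_\tau(\theta_j)$. Let $D_j$ be the Kolmogorov distance between the two marginal posteriors of $\theta_j$. This is a function of the data.

\begin{theorem}\label{thm:hs}
In model \eqref{eq:model}, let $n\ge4$ and $\Sigma_{ij}=0$ for all $i\ne j$. The following statements hold for every $\theta_0\in\RR^p$.
\begin{enumerate}
\item[(i)] If $\theta_{0,j}=0$, then $P(\theta_{0,j}\in\hat C_j)\ge1-\alpha$.
\item[(ii)] If $\theta_{0,j}\ge0$, then $P\bigl(\hat C_j\subset(\theta_{0,j},\infty)\bigr)\le\alpha/2$. If $\theta_{0,j}\le0$, then $P\bigl(\hat C_j\subset(-\infty,\theta_{0,j})\bigr)\le\alpha/2$.
\item[(iii)] $P(\theta_{0,j}\notin\hat C_j,\ D_j\le\delta)\le\alpha+2\delta$ for every $\delta>0$.
\end{enumerate}
The half-Cauchy law of $\tau$ may be replaced by any probability distribution on $(0,\infty)$, including a point mass.
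\end{theorem}

\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

By (ii) the horseshoe overstates an effect with probability at most $\alpha/2$. By (iii) the failures caused by over-shrinkage can be flagged from the data.

\begin{remark}
The prior variance of $\theta_i$ is often taken to be $\sigma^2\lambda_i^2\tau^2$. If $v=\sigma^2$ has prior density $\sqrt v$, then $(t,v)=(\sigma\tau,\sigma^2)$ has density proportional to $v/(v+t^2)$, which increases in $v$. Theorem~\ref{thm:general} then applies with $t$ included in $\eta$.
\end{remark}

\subsection{Adaptive length}
A coverage guarantee is useful only if the intervals are short. Our first bound needs no assumption on $\theta_0$ or $p$.

\begin{theorem}\label{thm:length}
In model \eqref{eq:model}, let $n\ge6$ and $r=Y-\omega_a^{-2}(a^T\theta_0)X\Sigma^{-1}a$. For every $\theta_0\in\RR^p$,
$$\E\log\Bigl(1+\frac{|\hat C_a^\flat|}{\omega_a\|r\|}\Bigr)\le\frac{2\log(2/\alpha)+6}{n-5}.$$
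\end{theorem}

\begin{proof}
See Section~\ref{sec:length}.
\end{proof}

Since $\E\|r\|^2\le\E\|Y\|^2$, it follows that $|\hat C^\flat_a|=O_P(\omega_a/\sqrt n)$ whenever $\E\|Y\|^2=O(n)$, uniformly in $p$.

For sparse parameters the scale of the response is replaced by that of the noise. In the asymptotic statements $p,s,\Sigma,a,j$ and $\theta_0$ may all depend on $n$, so the conclusions are uniform.

\begin{assumption}[sparsity]\label{ass:sparse}
We have $\e\sim N(0,\sigma_0^2I)$ for a fixed $\sigma_0>0$, and $p\ge n$. The eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$. The vector $\theta_0$ has at most $s$ nonzero coordinates, where $1\le s\le p$, and
$$K:=s\log(ep/s)+\sum_{i=1}^p\log(1+n\theta_{0,i}^2)=o\Bigl(\frac n{\log(ep/n)}\Bigr).$$
\end{assumption}

If $\|\theta_0\|$ is bounded, the last requirement reads $s\log(ep/s)\log(ep/n)=o(n)$. For $p\asymp n$ this is $s=o(n)$. The nonzero coordinates may be arbitrarily small.

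\begin{theorem}\label{thm:bvm}
Under Assumption~\ref{ass:sparse}, let $\Delta=\e^TX\Sigma^{-1}a/(\sigma_0\omega_a\sqrt n)$.
\begin{enumerate}
\item[(i)] Under the flattened horseshoe, the total variation distance between the posterior of $\sqrt n\,a^T(\theta-\theta_0)/(\sigma_0\omega_a)$ and $N(\Delta,1)$ tends to zero in probability. Consequently,
$$|\hat C_a^\flat|=\bigl(2z_{\alpha/2}+o_P(1)\bigr)\frac{\sigma_0\omega_a}{\sqrt n},\qquad P(a^T\theta_0\in\hat C_a^\flat)\to1-\alpha .$$
\item[(ii)] If $\Sigma=I$, $a=e_j$ and $|\theta_{0,j}|\ge A\sigma_0\sqrt{2\log(p)/n}$ for a constant $A>1$, then the same conclusions hold for the unmodified horseshoe and $\hat C_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:bvm}.
\end{proof}

The length in (i) is the efficient one, and the limiting coverage shows that the constant in Theorem~\ref{thm:reg} cannot be improved. Part (ii) concerns the analogue of the large means of \cite{PSV}, with the same threshold constant but without a blow-up factor. For known $\Sigma$ the debiased lasso is efficient under a sparsity condition that is weaker by the factor $\log(ep/n)$ \cite{BZ}. We do not know whether this factor is needed for the horseshoe. It matters only for the length, since the coverage of $\hat C_a^\flat$ holds in any case.

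\section{Model selection}\label{sec:selection}
The rule of \cite{PSV} selects coordinate $j$ if $0\notin\hat C_j$. For independent covariates, Theorem~\ref{thm:hs}(i) shows that this is a test of level $\alpha$ at every sample size $n\ge4$. Equivalently, the $s$-values of \cite{BCV} are valid $p$-values in regression when $\sigma^2$ has the flat prior.

The false discovery rate can be controlled as well, for any known $\Sigma$. Let $\pi_j^\flat$ be the posterior density of $\theta_j$, as given by Bayes' formula, under the horseshoe flattened along $\Sigma^{-1}e_j$. Let $\gamma_j$ be the centred Cauchy density with scale $\omega_j/\sqrt n$. The Bayes factor of $\theta_j\sim\gamma_j$ against $\theta_j=0$ is
$$B_j=\frac{\int\pi_j^\flat(t)\gamma_j(t)\,dt}{\pi_j^\flat(0)}.$$
We apply the e-BH procedure of Wang and Ramdas \cite{WR} to these numbers. Given $q\in(0,1)$, let $\hat k$ be the largest $k\ge1$ such that at least $k$ of the $B_j$ are at least $p/(qk)$. Select $\hat S=\{j:B_j\ge p/(q\hat k)\}$, and select nothing if there is no such $k$.

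\begin{theorem}\label{thm:fdr}
In model \eqref{eq:model}, let $n\ge4$.
\begin{enumerate}
\item[(i)] For every $\theta_0\in\RR^p$ we have $\E B_j\le1$ whenever $\theta_{0,j}=0$, and
$$\E\,\frac{|\{j\in\hat S:\theta_{0,j}=0\}|}{|\hat S|\vee1}\le q.$$
\item[(ii)] Under Assumption~\ref{ass:sparse}, let $A>1$ be fixed and $1\le k\le s$. Suppose that
$$\cL=\bigl\{j:|\theta_{0,j}|\ge A\sigma_0\omega_j\sqrt{2\log(p/k)/n}\bigr\}$$
has at least $k$ elements. Then $|\hat S\cap\cL|/|\cL|\to1$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:fdr}.
\end{proof}

Part (i) holds with any probability distribution in place of the horseshoe. In general a Bayes factor for a composite null hypothesis has mean at most one only on average over the prior. Here the bound holds at every value of the nuisance parameter. Finite-sample control for Bayesian linear models was obtained earlier in \cite{ALM}, by calibrating posterior quantities with conditional randomization tests.

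\appendix
\section{Proofs for the coverage of the credible intervals}

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{sec:gauss}
Write $\tilde f(z)=f(-z)$. All expectations are taken under $N(0,I_n)$.

\emph{Smoothing.} The class of excessive functions contains the positive constants. It is closed under sums, positive multiples, minima, reflection and the maps $T_\rho$. Hence $F_i=T_{\rho_i}(F\wedge i)+1/i$ is excessive, bounded, Lipschitz and bounded away from zero. If $\rho_i\uparrow1$ fast enough, then $F_i\to F$ in probability.

For $1<k'<k$ we then have $P(F\ge k\tilde F)\le\liminf_iP(F_i>k'\tilde F_i)$. The variance bound also passes to the limit, by Fatou's lemma applied to $\frac12\E(\log F_i(Z)-\log F_i(Z'))^2$, with $Z'$ an independent copy of $Z$. We may thus assume that $F$ is bounded, Lipschitz and bounded away from zero. For \eqref{eq:gauss} it suffices to show that $t:=P(F>k\tilde F)\le1/(1+k)$.

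\emph{The Dirichlet form.} For bounded Lipschitz functions with Hermite expansions $f=\sum_lf_l$ and $\varphi=\sum_l\varphi_l$, put
$$\cE(f,\varphi)=\E(f\varphi+\nabla f\cdot\nabla\varphi)=\sum_{l\ge0}(l+1)\,\E f_l\varphi_l,$$
and $\cE(f)=\cE(f,f)$. For vector fields we sum over the coordinates. Recall that $T_\rho f_l=\rho^lf_l$. We use three facts.

First, if $f$ is excessive and $\varphi\ge0$, then
\begin{equation}\label{eq:weak}
\cE(f,\varphi)=\lim_{\rho\uparrow1}\frac{\E(f-\rho T_\rho f)\varphi}{1-\rho}\ge0.
\end{equation}
Second, the product rule gives
\begin{equation}\label{eq:ground}
\cE(fy)=\E f^2\|\nabla y\|^2+\cE(f,fy^2).
\end{equation}
Third, for bounded measurable $f$ let $Jf=\int_0^1T_\rho f\,d\rho=\sum_lf_l/(l+1)$. This function is bounded and Lipschitz, because $\|\nabla T_\rho f\|\le\|f\|_\infty(1-\rho^2)^{-1/2}$. It satisfies $\cE(Jf,\varphi)=\E f\varphi$. For bounded Lipschitz $w$, the coordinates of $\nabla w_l$ are of Hermite degree $l-1$, and $\E\|\nabla w_l\|^2=l\,\E w_l^2$. This gives the covariance identity
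\begin{equation}\label{eq:cov}
\var w=\E\,\nabla w\cdot J\nabla w=\cE(J\nabla w).
\end{equation}
In particular $\var w\le\E\|\nabla w\|^2$. By \eqref{eq:weak}, $0\le\cE(F,1/F)=1-\E\|\nabla\log F\|^2$, which proves that $\var\log F\le1$.

\emph{A bounded multiplier.} The functions $U=F\wedge k\tilde F$ and $\tilde U=\tilde F\wedge kF$ are excessive. Their ratio $U/\tilde U$ is $F/\tilde F$ truncated to $[1/k,k]$. Define
$$H=U+\tilde U,\qquad D=U-\tilde U,\qquad\kappa=\frac{k-1}{k+1},\qquad\chi=\frac D{\kappa H}.$$
Then $|D|\le\kappa H$. Furthermore, $\chi=1$ on $\{F\ge k\tilde F\}$ and $\chi=-1$ on $\{\tilde F\ge kF\}$. We claim that, for every bounded Lipschitz $f$,
\begin{equation}\label{eq:mult}
\cE(\chi f)\le\kappa^{-1}\cE(f).
\end{equation}
Put $y=f/H$. By \eqref{eq:weak},
$$\kappa\,\cE(H,Hy^2)-\cE(D,Dy^2)=\cE\bigl(U,(\kappa H-D)y^2\bigr)+\cE\bigl(\tilde U,(\kappa H+D)y^2\bigr)\ge0.$$
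Two applications of \eqref{eq:ground}, together with $\kappa<1$, now yield
\begin{align*}
\cE(\chi f)=\kappa^{-2}\cE(Dy)&=\kappa^{-2}\E D^2\|\nabla y\|^2+\kappa^{-2}\cE(D,Dy^2)\\
&\le\E H^2\|\nabla y\|^2+\kappa^{-1}\cE(H,Hy^2)\le\kappa^{-1}\cE(Hy).
\end{align*}
This proves \eqref{eq:mult}.

\emph{Comparison of two variances.} Let $S=\log(F/\tilde F)$, and for $i\ge1$ let
$$w=\operatorname{sign}(S)\,\min\bigl\{1,\ i\,(|S|-\log k)^+\bigr\}.$$
This function is odd, bounded and Lipschitz. We have $\chi=\operatorname{sign}w$ where $w\neq0$, and the gradients of $w$ and $|w|$ vanish almost everywhere on $\{w=0\}$. Hence $\nabla w=\chi\nabla|w|$ almost everywhere. By \eqref{eq:cov}, the Cauchy--Schwarz inequality for $\cE$, and \eqref{eq:mult} applied to each coordinate of $J\nabla w$,
$$\var w=\E\,\nabla|w|\cdot\chi J\nabla w=\cE\bigl(J\nabla|w|,\ \chi J\nabla w\bigr)\le(\var|w|)^{1/2}\,(\kappa^{-1}\var w)^{1/2}.$$
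Thus $\kappa\var w\le\var|w|$. As $i\to\infty$, the function $w$ tends to a variable that takes the values $1,-1,0$ with probabilities $t,t,1-2t$. In the limit we obtain $2t\kappa\le2t(1-2t)$. Therefore $t\le(1-\kappa)/2=1/(1+k)$. \qed

\subsection{Proofs of Theorems~\ref{thm:reg} and~\ref{thm:hs}}\label{sec:reg}
\emph{Propriety.} Let $d=\dim V\le n-3$, where we allow $d=0$. Almost surely $XV$ has dimension $d$. Let $P_\perp$ be the projection onto its orthogonal complement. The integral of $\phi_v(Y-X\vt-Xb)$ over $b\in V$ and $v>0$ is a multiple of $\|P_\perp(Y-X\vt)\|^{-(n-d-2)}$. As a function of $P_\perp Y$, this has an integral over any fixed ball that is bounded uniformly in $\vt$. By Fubini's theorem, its integral with respect to a probability distribution on $\vt$ is finite for Lebesgue almost every $Y$. Since $Y$ has a density given $X$, the posterior is almost surely proper.

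\emph{Theorem~\ref{thm:reg}.} Rescale $a$ so that $\omega_a=1$, and set
\begin{equation}\label{eq:decomp}
u=\Sigma^{-1}a,\qquad Z=Xu,\qquad W=X(I-ua^T),\qquad r=W\theta_0+\e,\qquad\psi_0=a^T\theta_0.
\end{equation}
Then $a^Tu=1$, $Z\sim N(0,I_n)$ and $u^T\Sigma(I-ua^T)=0$. Hence $Z$ is independent of $(W,\e)$, and Condition~\ref{cond:design} holds.

Write $V=V_0\oplus\RR u$ and $\theta=\eta+tu$, where $\eta=\vt+b_0$ with $b_0\in V_0$, and where $t$ follows Lebesgue measure. Given $(\vt,b_0)$, the parameter $\psi=a^T\theta=a^T\eta+t$ also follows Lebesgue measure. Since $Wu=0$, we have $X\theta=\psi Z+W\eta$. Thus Condition~\ref{cond:prior} holds with nuisance parameter $(\vt,b_0)$ and $g\equiv\nu\equiv1$, and Theorem~\ref{thm:general} applies.

\emph{Theorem~\ref{thm:hs}.} Let $Z$ be the $j$th column of $X$, let $W$ consist of the other columns, and let $\eta=((\theta_i)_{i\ne j},\tau)$. The density $g_\tau$ is even and decreasing on $(0,\infty)$, so Theorem~\ref{thm:general} gives (i) and (ii). For (iii) we may assume $\alpha+2\delta<1$. On the event in question, one of the two tails of the flattened posterior at $\theta_{0,j}$ is smaller than $\alpha/2+\delta$. By Theorem~\ref{thm:reg} this has probability at most $\alpha+2\delta$. \qed

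\section{Proofs for the length of the credible intervals}
We take $\omega_a=1$ and use the notation \eqref{eq:decomp}. From now on $\Pi$ is the horseshoe law of $(\vt,\tau)$, and
$$N=n-2,\qquad m(y)=\int\|y-W\vt\|^{-N}\,d\Pi.$$
The flattened posterior density of $a^T\theta$ at $\psi_0+h$ is proportional to $m(r-hZ)$.

We repeatedly use Newton's theorem \cite[Theorem 9.7]{LiebLoss}: if $\zeta$ is a spherically symmetric vector in $\RR^n$, then
\begin{equation}\label{eq:newton}
\E\bigl(\|y-\zeta\|^{-N}\bigm|\|\zeta\|\bigr)=\bigl(\|y\|\vee\|\zeta\|\bigr)^{-N}.
\end{equation}
The substitution $t=\lambda^{-2}$ gives $g_1(x)=c_0\int_0^\infty e^{-tx^2/2}(1+t)^{-1}dt$, with $c_0=(2\pi^3)^{-1/2}$. Rescaling $t$ shows that $x^2g_\tau(x)$ increases in $|x|$. From $e^{-t}\le(1+t)^{-1}\le1$ we obtain
\begin{equation}\label{eq:g}
\frac{c_0\tau}{\tau^2+x^2}\le g_\tau(x)\le\frac\tau{2x^2},\qquad\int_{|x|>t}g_\tau(x)\,dx\le\frac\tau t,\qquad\int_{|x|\le t}x^2g_\tau(x)\,dx\le\tau t .
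\end{equation}

\subsection{Proof of Theorem~\ref{thm:length}}\label{sec:length}
Write $m=\int m_\tau\,\pi(\tau)\,d\tau$, where $m_\tau$ is defined like $m$ with $\tau$ held fixed, and $\pi$ is the half-Cauchy density. We have $m_\tau(y)=c^Nm_{c\tau}(cy)$. Because $\pi$ is decreasing, for $0<c\le1$,
$$m(y)=c^{N-1}\int m_\tau(cy)\,\pi(\tau/c)\,d\tau\le c^{n-3}m(cy).$$
Condition on $(r,W)$, and put $\bar r=r/\|r\|$ and $F(z)=\int_0^\infty m(r-hz)\,dh$. For $h>0$ take $c=(1+h/\|r\|)^{-1}$ and $h'=ch$. Then $c(r-hz)=r-h'(z+\bar r)$ and $dh'=c^2dh$. Hence, for every $H>0$,
$$\int_H^\infty m(r-hz)\,dh\le\bigl(1+H/\|r\|\bigr)^{-(n-5)}F(z+\bar r).$$
Let $H_+$ be the positive part of the difference between the upper endpoint of $\hat C_a^\flat$ and $\psi_0$. The normalizing constant of the posterior is at least $F(Z)$. If $H_+>0$, the posterior mass above $\psi_0+H_+$ equals $\alpha/2$. In all cases, therefore,
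$$(n-5)\log\bigl(1+H_+/\|r\|\bigr)\le\log(2/\alpha)+\bigl|\log F(Z+\bar r)-\log F(Z)\bigr|.$$

The function $F$ is excessive by the proof of Theorem~\ref{thm:general}, so $\var\log F(Z)\le1$ by Lemma~\ref{lem:gauss}. The likelihood ratio of $Z+\bar r$ to $Z$ has second moment $e$. Centring both logarithms at $\E\log F(Z)$ and using the Cauchy--Schwarz inequality, we see that the last term has mean at most $\sqrt e+1<3$. The same bound holds for the analogous quantity $H_-$ at the lower endpoint. The theorem follows from $|\hat C_a^\flat|\le H_++H_-$ and $\log(1+x+y)\le\log(1+x)+\log(1+y)$. \qed

\subsection{Proof of Theorem~\ref{thm:bvm}}\label{sec:bvm}
Dividing $Y$, $\theta$ and $\tau$ by $\sigma_0$, we may assume $\sigma_0=1$. This only changes the fixed scale of the half-Cauchy law of $\tau$. Define
$$d=\vt-\theta_0,\qquad R=\e-Wd,\qquad dQ=\frac{\|R\|^{-N}\,d\Pi}{m(r)},\qquad f(\vt,x)=\frac{\|R-xZ/\sqrt n\|^{-N}}{\|R\|^{-N}}.$$
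The probability measure $Q$ depends on $(W,\e)$ only, and $\Delta=Z^T\e/\sqrt n$ is asymptotically standard normal. We use Lemmas~\ref{lem:Q} and~\ref{lem:local} below, with $\delta_n$, $G$ and $\tau_1$ as in Lemma~\ref{lem:Q}.

\emph{Proof of (i).} The posterior density of $x=\sqrt n(a^T\theta-\psi_0)$ is proportional to $L(x)=\int f(\vt,x)\,dQ$. By \eqref{eq:newton}, the expectation of $\int f(\vt,x)\,dx$ over $Z$ equals
$$\frac{2N}{N-1}\,\sqrt n\,\|R\|\,\E\|Z\|^{-1}\lesssim\|R\|.$$
Splitting according to whether $\|R\|\le n$, we find
$$\int_{G^c}\|R\|\,dQ\le nQ(G^c)+n^{1-N}/m(r).$$
This tends to zero in probability by Lemma~\ref{lem:Q}(i) and (ii), because $\log n\le K=o(n)$. So the contribution of $G^c$ to $L$ is negligible in $L_1(dx)$. Lemma~\ref{lem:local}(i) with $Q'=Q(\cdot\given G)$ now gives
\begin{equation}\label{eq:L1}
\int\bigl|L(x)-e^{x\Delta-x^2/2}\bigr|\,dx\to0\quad\text{in probability}.
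\end{equation}
Normalizing proves the convergence in total variation. The assertions about the interval follow from it.

\emph{Proof of (ii).} We shall use an elementary fact. Let $c>0$ and $b>1$ be fixed, and let $l_n\to\infty$ with $l_n=o(n)$. Then
\begin{equation}\label{eq:elem}
\sup_{t\ge2bl_n/c}\ e^{l_n}\,t\,(1+ct/n)^{-N/2}\to0.
\end{equation}
Indeed, the function decreases for $t\ge4/c$ when $n>8$, and at $t=2bl_n/c$ it equals $e^{-(b-1+o(1))l_n}$.

Write $\theta_*=\theta_{0,j}$ and $x_0=\sqrt n|\theta_*|$. The $j$th column of $W$ is zero. The horseshoe posterior density of $x=\sqrt n(\theta_j-\theta_*)$ is therefore proportional to
$$\frac1{\bar g}\int g_\tau(\theta_*+x/\sqrt n)\,f(\vt,x)\,dQ,\qquad\text{where }\bar g=\int_Gg_\tau(\theta_*)\,dQ.$$
Since $\theta_*^2\ge\tau_1$, \eqref{eq:g} gives $g_\tau(\theta_*)\gtrsim\tau_1/\theta_*^2$ for $\tau_1\le\tau\le1$. Hence $\sqrt n/\bar g=O_P(px_0^2)$ by Lemma~\ref{lem:Q}(ii) and (iii). Choose $\beta\in(0,1/2)$ with $(1-\beta)^3A^2>1$. We split the range of $(\vt,\tau,x)$ into three parts, and note that $\int g_\tau(\theta_*+x/\sqrt n)\,dx=\sqrt n$.

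On $G^c$ we use that $f$ has expectation at most one over $Z$, by \eqref{eq:newton}. The mass of this part is $O_P(px_0^2e^{-K/\delta_n})$. This tends to zero because $px_0^2\le e^K$.

On the part of $G\times\RR$ where $|\theta_*+x/\sqrt n|\le\beta|\theta_*|$, we have $|x|\ge(1-\beta)x_0$. By Lemma~\ref{lem:local}(ii) its mass is
$$O_P\Bigl(px_0^2\bigl(1+(1-\beta)^3x_0^2/n\bigr)^{-N/2}\Bigr).$$
This tends to zero by \eqref{eq:elem} with $l_n=\log p$.

On the remaining part we use that $g_\tau(y)$ decreases and $y^2g_\tau(y)$ increases in $|y|$. The ratio $g_\tau(\theta_*+x/\sqrt n)/g_\tau(\theta_*)$ is thus at most $\beta^{-2}$. It tends to one uniformly in $\tau$ and in bounded $x$, because $x_0\to\infty$. Apply Lemma~\ref{lem:local}(i) with $dQ'=\1_Gg_\tau(\theta_*)\,dQ/\bar g$. It shows that the contribution of this part differs from $e^{x\Delta-x^2/2}$ by $o_P(1)$ in $L_1(dx)$. Normalizing completes the proof. \qed

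\subsection{Technical lemmas}
In this section Assumption~\ref{ass:sparse} is in force, with $\sigma_0=1$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(i)] $\log\bigl(m(r)\|\e\|^N\bigr)\ge-O_P(K)$.
\item[(ii)] There is a sequence $\delta_n\to0$ with $\delta_n\sqrt n\to\infty$ such that $G=\{\|Wd\|^2\le\delta_nn,\ \tau\le1\}$ satisfies $Q(G^c)\le e^{-K/\delta_n}$ with probability tending to one.
\item[(iii)] Let $\Sigma=I$, $a=e_j$ and $\tau_1=1/(p\sqrt n)$. For some $c>0$, $Q(\tau\ge\tau_1)\ge c$ with probability tending to one.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $d$ we have $Wd\sim N(0,\|d\|_*^2I)$, where
$$\|d\|_*^2=d^T(\Sigma-aa^T)d=\min_t\,(d-tu)^T\Sigma(d-tu).$$
Thus $\operatorname{dist}(d,\RR u)\lesssim\|d\|_*\lesssim\|d\|$.

(i) Let $t=n^{-1/2}$ and $\tau\in[st/p,2st/p]$. We have $s/p\to0$. By \eqref{eq:g}, given $\tau$, all coordinates of $\vt$ outside the support of $\theta_0$ lie in $[-t,t]$ with probability at least $(1-2s/p)^p\ge e^{-4s}$. Given this event, their sum of squares has mean at most $4s/n$, and so is at most $8s/n$ with probability at least $1/2$. For $i$ in the support, \eqref{eq:g} gives
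$$\Pi(|d_i|\le t\given\tau)\gtrsim\frac{s/p}{1+n\theta_{0,i}^2}.$$
The interval for $\tau$ has prior mass at least a multiple of $p^{-3/2}$, and $\log p\le K$. Hence $A=\{\|d\|^2\le9s/n\}$ satisfies $\Pi(A)\ge e^{-CK}$.

Let $\bar d$ be the mean of $d$ under $\Pi(\cdot\given A)$. Then
$$\int\|R\|^2d\Pi(\cdot\given A)-\|\e\|^2=-2\e^TW\bar d+\int\|Wd\|^2d\Pi(\cdot\given A)=O_P(s).$$
By Jensen's inequality $m(r)\ge\Pi(A)\bigl(\|\e\|^2+O_P(s)\bigr)^{-N/2}$, which proves (i).

(ii) Put $\ell=\log(ep/n)$ and $I(B)=\|\e\|^N\int_B\|R\|^{-N}d\Pi$. We show that for each fixed $\delta\in(0,1)$ there is $c>0$ such that, with probability tending to one,
\begin{equation}\label{eq:goal}
I\bigl(\{\|Wd\|^2>\delta n\}\cup\{\tau>1\}\bigr)\le e^{-cn/\ell}.
\end{equation}
Since $K=o(n/\ell)$, assertion (ii) then follows from (i) by letting $\delta$ tend to zero sufficiently slowly.

Choose $\delta'\le1/2$ such that $\|d\|^2\le\delta'$ implies $\|d\|_*^2\le\delta/8$. For a small constant $\kappa$, to be fixed below, let
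$$k=\lfloor\kappa n/\ell\rfloor,\qquad t=k^{-1/2},\qquad\tau_*=\frac{\delta'}{8pt}\le1,\qquad S(\vt)=\sum_i(\vt_i^2\wedge t^2).$$
The set in \eqref{eq:goal} is covered by
\begin{align*}
A_1&=\{\|d\|_*>7\},&A_2&=\{\|d\|_*\le7,\ \tau>\tau_*\},\\
A_3&=\{\tau\le\tau_*,\ S(\vt)>\delta'\},&A_4&=\{S(\vt)\le\delta',\ \|Wd\|^2>\delta n\}.
\end{align*}
We bound the expectation of each $I(A_i)$ on an event of probability tending to one. Markov's inequality then gives \eqref{eq:goal}.

\emph{Case $A_1$.} By \eqref{eq:newton},
$$\E(\|R\|^{-N}\given\e)\le\E\|Wd\|^{-N}=\frac{\|d\|_*^{-N}}{2^{N/2}\,\Gamma(n/2)}\le\|d\|_*^{-N}(e/N)^{N/2}.$$
On the event $\|\e\|^2\le2N$ this gives $\E(I(A_1)\given\e)\le(2e/49)^{N/2}\le e^{-N}$.

\emph{Case $A_2$.} By \eqref{eq:newton}, $\E I(A_2)\le\Pi(A_2)$. On $A_2$ we have $\operatorname{dist}(d,\RR u)\le C_1$ for a constant $C_1\ge1$. Let $M=128C_1^2/\delta'$ and $J=\lceil\delta'k/(64M)\rceil$. For $\tau>\tau_*$, the number of $i$ with $\tau\lambda_i>Mt$ is binomial, with mean at least
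$$\frac{2p}\pi\arctan\frac{\tau_*}{Mt}\ge\frac{p\tau_*}{2Mt}=\frac{\delta'k}{16M}.$$
By Chernoff's bound this number is at least $J+1$, except with probability $e^{-ck}$. In that case the projection of $\vt$ onto $u^\perp$, which is Gaussian given $(\tau,\lambda)$, has at least $J$ covariance eigenvalues above $M^2t^2$, by interlacing. Anderson's lemma then gives
$$\Pi\bigl(\operatorname{dist}(d,\RR u)\le C_1\given\tau,\lambda\bigr)\le P\bigl(\chi^2_J\le C_1^2k/M^2\bigr)\le P(\chi_J^2\le J/2)\le e^{-J/16}.$$
Hence $\Pi(A_2)\le2e^{-ck}$.

\emph{Case $A_3$.} Again $\E I(A_3)\le\Pi(A_3)$. By \eqref{eq:g} and the inequality $e^x\le1+2x$ on $[0,1]$, the variable $\exp((\vt_i^2\wedge t^2)/t^2)$ has mean at most $1+4\tau/t$ given $\tau$. Therefore
$$\Pi(A_3)\le\exp(-\delta'k+4p\tau_*/t)=e^{-\delta'k/2}.$$

\emph{Case $A_4$.} Fix a small $\rho\in(0,1/3)$. For $|T|\le k$, let $\cG_T$ be the event that
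$$(1-\rho)^2n\,(x^2+\|b\|_*^2)\le\|x\e-Wb\|^2\le(1+\rho)^2n\,(x^2+\|b\|_*^2)$$
for all $x\in\RR$ and all $b$ supported on $T$. The singular values of a standard Gaussian $n\times l$ matrix, $l\le n$, lie within $\sqrt l+y$ of $\sqrt n$ with probability at least $1-2e^{-y^2/2}$ \cite[Theorem II.13]{DS}. After whitening, this gives $P(\cG_T^c)\le2e^{-\rho^2n/8}$ for small $\kappa$. The logarithm of the number of sets $T$ is at most
$$k\log(ep/k)\le\kappa n\bigl(2+\log(1/\kappa)\bigr).$$
So $\cG=\bigcap_T\cG_T$ has probability tending to one, if $\kappa$ is small enough in terms of $\rho$.

Given $\vt$ with $S(\vt)\le\delta'$, let $T$ be the union of the support of $\theta_0$ and $\{i:|\vt_i|>t\}$. Then $|T|\le s+\delta'k\le k$ for large $n$, and $\|d_{T^c}\|^2\le\delta'$. Gaussian regression on the columns $W_T$ gives $Wd=Wb+\zeta$. Here $b$ is nonrandom and supported on $T$, and $\zeta$ is independent of $(\e,W_T)$, with i.i.d.\ centred normal entries of variance at most $\delta/8$. By \eqref{eq:newton}, on $\cG_T$,
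$$\E\bigl(\|\e\|^N\|R\|^{-N}\bigm|\e,W_T,\|\zeta\|\bigr)\le\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^N\bigl(1+\|b\|_*^2\bigr)^{-N/2}.$$
If $\|b\|_*^2\le\delta/8$, then $\|Wb\|^2\le\delta n/4$ on $\cG_T$. The inequality $\|Wd\|^2>\delta n$ then forces $\|\zeta\|^2>\delta n/4$, which has probability at most $P(\chi^2_n>2n)\le e^{-n/8}$. Considering the two cases for $\|b\|_*$, we obtain
$$\E\,\1_{\cG}I(A_4)\le\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^N\max\bigl\{(1+\delta/8)^{-N/2},\,e^{-n/8}\bigr\}.$$
This is at most $e^{-cn}$ if $\rho$ is small enough in terms of $\delta$. The proof of \eqref{eq:goal} is complete.

(iii) Let $m_{\tau,v}=\int\phi_v(r-W\vt)\,\Pi(d\vt\given\tau)$, and let $W_i$ be the columns of $W$. We claim that
\begin{equation}\label{eq:mono}
m_{\tau',v}\ge m_{\tau,v}\exp\Bigl(-\tau'\sum_i\|W_i\|/\sqrt v\Bigr),\qquad\tau<\tau'.
\end{equation}
We change the scale from $\tau$ to $\tau'$ in one coordinate at a time, with the other coordinates fixed. As a function of $\vt_i$, the likelihood is proportional to $\exp(c\vt_i-b^2\vt_i^2/2)$, with $b=\|W_i\|/\sqrt v$. Its integral against $N(0,x^2)$ is $h_1(x)h_2(x)$, where
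$$h_1(x)=(1+b^2x^2)^{-1/2},\qquad h_2(x)=\exp\frac{c^2x^2}{2(1+b^2x^2)}.$$
Let $p_\tau$ be the density of $x=\tau\lambda_i$. Both $h_2$ and $p_{\tau'}/p_\tau$ are nondecreasing. Chebyshev's association inequality, under the measure $h_1p_\tau$, gives
$$\frac{\int h_1h_2\,p_{\tau'}}{\int h_1h_2\,p_\tau}\ge\frac{\int h_1p_{\tau'}}{\int h_1p_\tau}\ge\int h_1p_{\tau'}\ge\frac1{1+b\tau'}.$$
The last step uses Jensen's inequality and $\E\log(1+y^2\lambda_i^2)=2\log(1+y)$. This proves \eqref{eq:mono}.

Extend $Q$ to the law of $(\vt,\tau,v)$ proportional to $\phi_v(R)\,dv\,d\Pi$. Given $(\vt,\tau)$, the variable $\|R\|^2/v$ is $\chi^2_N$. On $G$ we have $\|R\|^2/n=1+o_P(1)$ uniformly, so $Q(v\ge1/4)\to1$ in probability by (ii). With probability tending to one $\sum_i\|W_i\|\le2p\sqrt n$. Then \eqref{eq:mono} with $\tau'=\tau+\tau_1$ yields, for large $n$,
$$Q(\tau\le\tau_1,\ v\ge1/4)\le2e^8\,Q(\tau_1\le\tau\le2\tau_1).$$
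Assertion (iii) follows.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Q'$ be a probability measure on $G$ that depends on $(W,\e)$ only.
\begin{enumerate}
\item[(i)] $\int\!\!\int|f(\vt,x)-e^{x\Delta-x^2/2}|\,dx\,dQ'\to0$ in probability.
\item[(ii)] For every $\beta\in(0,1/2]$ and every sequence $x_n\ge0$,
$$\int\sup_{|x|\ge x_n}f(\vt,x)\,dQ'=O_P\Bigl(\bigl(1+(1-\beta)x_n^2/n\bigr)^{-N/2}\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
With $\xi=Z^T(R-\e)/\sqrt n$ we have
$$f(\vt,x)=\Bigl(1+\frac{x^2\|Z\|^2/n-2x(\Delta+\xi)}{\|R\|^2}\Bigr)^{-N/2}.$$
It suffices to argue, for an arbitrary fixed $M$, on the event that $|\Delta|\le M$ and that $\|\e\|^2/n$ and $\|Z\|^2/n$ are within $\delta_n$ of one. On this event $\|R\|^2/n\to1$ and $\xi^2\le2\delta_nn$, uniformly on $G$.

Use $2|x(\Delta+\xi)|\le\beta x^2/2+2(\Delta+\xi)^2/\beta$, and set $y=2(\Delta+\xi)^2/(\beta\|R\|^2)$. Eventually $y\le1/2$. We have $1+z-y\ge(1-y)(1+z)$ for $z\ge0$, and $(1-y)^{-N/2}\le e^{Ny}$. For large $n$ this gives the envelope
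$$f(\vt,x)\le e^{8(M^2+\xi^2)/\beta}\bigl(1+(1-\beta)x^2/n\bigr)^{-N/2}.$$
Given $(W,\e)$ and a point of $G$, the variable $\xi$ is centred normal with variance at most $\delta_n$. Hence
$$\E\int e^{8\xi^2/\beta}dQ'=O(1),\qquad\E\int e^{8\xi^2/\beta}\,\1_{|\xi|>\delta_n^{1/4}}\,dQ'\to0.$$
The first relation proves (ii). For (i), note that $f(\vt,x)-e^{x\Delta-x^2/2}\to0$ uniformly over bounded $x$ and $|\xi|\le\delta_n^{1/4}$. By the envelope and the two relations, the contribution of $|\xi|>\delta_n^{1/4}$ tends to zero. For the same reason the contribution of $|x|>T$ is arbitrarily small for large $T$.
\end{proof}

\section{Proof for the model selection result}\label{sec:fdr}
We prove Theorem~\ref{thm:fdr}. For each $j$ we use the notation \eqref{eq:decomp} with $a=e_j/\omega_j$.

(i) If $\theta_{0,j}=0$, then $\pi_j^\flat(t)/\pi_j^\flat(0)=m(r-tZ/\omega_j)/m(r)$. The denominator is positive, and it is almost surely finite by the argument of Section~\ref{sec:reg}. By \eqref{eq:newton} the ratio has mean at most one given $(r,W)$, and so $\E B_j\le1$.

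The rest is the argument of \cite{WR}. If $\hat S$ is nonempty, then $|\hat S|\ge\hat k$, and hence $\1_{j\in\hat S}/(|\hat S|\vee1)\le qB_j/p$ in all cases. Sum over the $j$ with $\theta_{0,j}=0$ and take expectations.

(ii) Take any sequence $j=j_n\in\cL$ and use the notation of Section~\ref{sec:bvm}. Put $x_0=\sqrt n\,\theta_{0,j}/(\sigma_0\omega_j)$, so that $x_0^2\ge2A^2\log(p/k)\to\infty$. For a Cauchy density $\gamma$ of fixed scale,
$$B_j=\frac{\int\gamma(x_0+x)L(x)\,dx}{L(-x_0)}.$$
The numerator is at least a multiple of $x_0^{-2}\int_{-1}^1L(x)\,dx$, and this integral is bounded away from zero in probability by \eqref{eq:L1}. For the denominator we use Lemma~\ref{lem:local}(ii) on $G$, with $(1-\beta)A^2>1$, and \eqref{eq:newton} on $G^c$. This gives
$$\frac1{B_j}=O_P\Bigl(x_0^2\bigl(1+(1-\beta)x_0^2/n\bigr)^{-N/2}+x_0^2e^{-K/\delta_n}\Bigr).$$
The right side is $o_P(k/p)$, by \eqref{eq:elem} with $l_n=\log(p/k)$ and the bound $px_0^2\lesssim e^K$.

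Since the sequence $j_n$ was arbitrary, $P(B_j<2p/(qk))\to0$ uniformly in $j\in\cL$. By Markov's inequality, a fraction $1-o_P(1)$ of the indices in $\cL$ satisfy $B_j\ge2p/(qk)$. With probability tending to one there are at least $k/2$ of them. Then $\hat k\ge k/2$, and all of them are selected. \qed

\end{document}
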